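# Deleting, Eliminating and Decomposing to Hereditary Classes Are Equivalent in Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The distance of a graph from a class $\mathcal H$ can be measured by the size of a modulator to $\mathcal H$, or by the treedepth or treewidth of its torso. Agrawal et al. [SODA 2022] proved that eight problems about these measures are non-uniformly FPT-equivalent when $\mathcal H$ is hereditary, union-closed and CMSO-definable. Their reductions lose polynomial factors and cannot give a running time below $n^4$.

We show that the eight problems are equivalent under non-uniform reductions that take linear time and ask queries of linear total size. Hence they admit the same polynomial dependence on the input size, down to linear time. Optimal decompositions can be constructed as fast as small modulators. For example, elimination distance to $\mathcal H$ and $\mathcal H$-treewidth can be computed exactly in time $f(k)(n+m)$ when $\mathcal H$ is the class of bipartite, planar or interval graphs.

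We also show that none of the three hypotheses on $\mathcal H$ can be dropped. In particular, there is a hereditary union-closed class for which deletion is FPT, while both elimination distance and $\mathcal H$-treewidth are W[1]-hard.

## 1 Introduction

A *modulator* of a graph $G$ to a class $\mathcal H$ is a vertex set $X$ with $G-X\in\mathcal H$. The least size of a modulator is denoted by $\mathbf{mod}_{\mathcal H}(G)$. Computing it covers many central problems of parameterized complexity, such as Odd Cycle Transversal and Planar Vertex Deletion.

Two more recent parameters measure a modulator by its structure. The graph $\operatorname{torso}(G,X)$ arises from $G[X]$ by turning the neighborhood of each component of $G-X$ into a clique. Consider all sets $X$ such that every component of $G-X$ is in $\mathcal H$. The least treedepth of their torsos is the *elimination distance* $\mathbf{ed}_{\mathcal H}(G)$ of Bulian and Dawar [5]. The least treewidth is the *$\mathcal H$-treewidth* $\mathbf{tw}_{\mathcal H}(G)$ of Eiben et al. [9]. We have $\mathbf{tw}_{\mathcal H}\le\mathbf{ed}_{\mathcal H}\le\mathbf{mod}_{\mathcal H}$.

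For $\pi,p\in\{\mathbf{mod},\mathbf{ed},\mathbf{tw}\}$, let $\pi/p$ be the problem of computing $\pi_{\mathcal H}(G)$ for graphs with $p_{\mathcal H}(G)\le k$, with parameter $k$. Let $\mathcal H$ be hereditary, closed under disjoint union, and definable in counting monadic second-order logic (CMSO). The main theorem of Agrawal et al. [1] says that the eight problems other than $\mathbf{ed}/\mathbf{tw}$ are then non-uniformly FPT-equivalent.

### 1.1 Our Motivation

Many deletion problems can be solved in linear time for fixed $k$, and the theorem of [1] does not transfer such bounds. This suggests two questions.

> **Question 1:** Do eliminating and decomposing need a larger polynomial in the running time than deleting?
>
> **Question 2:** Which of the hypotheses on $\mathcal H$ does the equivalence need?

Throughout, $n$ and $m$ count the vertices and edges of the input, and $O_k$ hides factors that depend on $k$ and $\mathcal H$.

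**State of the art for Question 1.** The exact algorithms of [1], and those of Jansen and de Kroon [14], use a theorem of Lokshtanov et al. [19] that applies only to running times $O(n^d)$ with $d>4$. Fomin et al. [10] proved analogues for planar treedepth and planar treewidth, turning a deletion time $O_k(n^c)$ into $O_k(n^4+n^c\log n)$. Jansen, de Kroon and Włodarczyk [15] find a decomposition of width $5k+5$ in time $O_k(n(n+m))$, plus $O_k(n)$ calls to a deletion algorithm.

Faster exact algorithms are known for special classes. For minor-closed $\mathcal H$ there is a quadratic algorithm for elimination distance [20], and minor testing [18] gives almost-linear time non-uniformly. If $\mathcal H$ has bounded treewidth, then linear time follows from [3, 8].

**State of the art for Question 2.** The approximation algorithms of [15] need no definability assumption. One might therefore expect that definability is also unnecessary for exact computation.

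### 1.2 Answering Question 1: Linear equivalence of deletion, elimination and decomposition

A *linear reduction* from a problem $\Pi$ to a problem $\Pi'$ provides, for each $k$, a number $k'$ and an algorithm for the instances of $\Pi$ with parameter $k$. The algorithm runs in time $O_k(n+m)$ and may query an oracle for instances of $\Pi'$ with parameter $k'$. The queried graphs must have $O_k(n)$ vertices and $O_k(n+m)$ edges *in total*. Linear reductions compose.

**Theorem 1.** *Let $\mathcal H$ be hereditary, union-closed and CMSO-definable. Each of the following problems has a linear reduction to each of the others:*

$$\mathbf{mod}/\mathbf{mod},\ \ \mathbf{mod}/\mathbf{ed},\ \ \mathbf{mod}/\mathbf{tw},\ \ \mathbf{ed}/\mathbf{mod},\ \ \mathbf{ed}/\mathbf{ed},\ \ \mathbf{tw}/\mathbf{mod},\ \ \mathbf{tw}/\mathbf{ed},\ \ \mathbf{tw}/\mathbf{tw}.$$

*Consequently, for all reals $a,b\ge0$ with $a+b\ge1$, if one of them is solvable in time $O_k(n^a(n+m)^b+n+m)$, then all are.*

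So the answer to Question 1 is no, and not even a logarithmic factor is lost. As in [1], the result is non-uniform, and we give no bound on the dependence on $k$.

Constructing a decomposition by self-reduction would cost a polynomial factor. The next theorem avoids this loss and assumes nothing about the input graph.

**Theorem 2.** *Let $\mathcal H$ be as in Theorem 1, and let $\mathcal G$ be a minor-closed class of graphs of treewidth less than $c$. There is an algorithm that finds a modulator of a given graph whose torso is in $\mathcal G$, or reports that there is none. It uses a subroutine that returns a minimum modulator or reports that $\mathbf{mod}_{\mathcal H}>c$. The algorithm takes time $O(n+m)$ outside this subroutine, and calls it on graphs with $O(n)$ vertices and $O(n+m)$ edges in total.*

#### 1.2.1 Implications of Theorems 1 and 2

Small modulators can be found in linear time for bipartite graphs [13, 21], planar graphs [16] and interval graphs [6]. A torso of bounded treewidth or treedepth can be decomposed optimally in linear time [3, 22]. This gives the following.

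**Corollary 3.** *Let $\mathcal H$ be the class of bipartite, planar or interval graphs. For each $k$, in time $O_k(n+m)$ one can*

1. *compute an optimal tree $\mathcal H$-decomposition, or report that $\mathbf{tw}_{\mathcal H}(G)>k$;*
2. *compute an optimal $\mathcal H$-elimination forest, or report that $\mathbf{ed}_{\mathcal H}(G)>k$;*
3. *compute $\mathbf{mod}_{\mathcal H}(G)$, provided that $\mathbf{tw}_{\mathcal H}(G)\le k$.*

Our proof also removes the restriction $d>4$ from the theorem of Lokshtanov et al. for graphs (Theorem 10), and gives a linear reduction for cross parameterizations (Theorem 15).

### 1.3 Answering Question 2: All three hypotheses are needed

**Theorem 4.** *There are classes $\mathcal H_1,\dots,\mathcal H_4$, each with a uniform FPT algorithm for deletion parameterized by solution size, such that:*

1. *$\mathcal H_1$ is hereditary and union-closed, and both $\mathbf{ed}/\mathbf{mod}$ and $\mathbf{tw}/\mathbf{mod}$ are W[1]-hard;*
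2. *$\mathcal H_2$ is hereditary and union-closed, and $\mathbf{mod}/\mathbf{ed}$ is NP-hard for $k=2$;*
3. *$\mathcal H_3$ is hereditary and CMSO-definable, and $\mathbf{mod}/\mathbf{ed}$ is NP-hard for $k=0$;*
4. *$\mathcal H_4$ is union-closed and CMSO-definable, and $\mathbf{mod}/\mathbf{ed}$ is NP-hard for $k=2$.*

By items 1 and 2, without definability each of the other seven problems can be intractable while $\mathbf{mod}/\mathbf{mod}$ is FPT. Item 1 also shows that the approximation algorithms of [15] cannot be made exact in their full generality, unless FPT = W[1].

### 1.4 Methods and earlier ideas

As in recursive understanding [7, 19], we replace highly connected parts of the graph by small equivalent parts. Korhonen's linear-time algorithm for lean tree decompositions [17] locates all these parts at once. Fast unbreakable decompositions and replacements along them appear in [2, 18].

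From [1] we take two ideas. On an unbreakable graph, a solution leaves one giant component. Also, some neighbors of that component may be exchanged for an arbitrary minimum modulator.

The difficulty in constructing a solution is that a deletion algorithm may pick vertices of the replacement parts, which do not exist in the input. We therefore search for a *skeleton*. It fixes the vertices that give the torso its shape, and records only how many further deletions each remaining component needs. A skeleton can be lifted through a replacement in constant time. The remaining deletions are made at the end, on disjoint subgraphs of the input.

## 2 Preliminaries

### 2.1 Generic Notations

Graphs are finite and simple, and running times refer to the word RAM. We identify a vertex set with the subgraph it induces. The empty graph belongs to $\mathcal H$ and has treewidth and treedepth $0$.

Until Section 6, $\mathcal H$ is hereditary, union-closed and CMSO-definable. Thus $\mathbf{mod}_{\mathcal H}$ is monotone under induced subgraphs and additive over components.

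Two vertices of $X$ are adjacent in $\operatorname{torso}(G,X)$ exactly when they are joined by a path with no inner vertex in $X$. Hence, if $G'$ is a subgraph of $G$, then $\operatorname{torso}(G',X\cap V(G'))$ is a subgraph of $\operatorname{torso}(G,X)$. Also, if $B$ is connected in $G$, then $B\cap X$ is empty or connected in the torso.

A *$(q,c)$-set* is a connected vertex set with at most $q$ vertices and at most $c$ neighbors. Each vertex lies in at most $2^{q+c}$ such sets, and for fixed $q,c$ they can all be listed in linear time. Indeed, as in [11], grow the set from the vertex and branch on whether an undecided neighbor joins the set or its neighborhood. Only vertices of degree less than $q+c$ can join the set.

### 2.2 Unbreakable Graphs and Decompositions

A *separation* of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$. The graph is *$(q,c)$-unbreakable* if every separation of order at most $c$ has $|A\setminus B|\le q$ or $|B\setminus A|\le q$.

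**Proposition 5** (Korhonen [17]). *For each fixed $\kappa$, one can compute in time $O(n+m)$ a tree decomposition of $G$ with the following properties. Adjacent bags share fewer than $\kappa$ vertices. For each bag $\beta$ and each separation $(A,B)$ of $G$ of order less than $\kappa$, one of $A,B$ contains at most $\kappa$ vertices of $\beta$.*

### 2.3 Boundaried Graphs and Counting Monadic Second Order Logic

A *boundaried graph* has a sequence $\partial$ of distinct boundary vertices. Its other vertices form its *interior*. A *piece* is a boundaried graph with no edge between boundary vertices. A *context* for a piece $P$ is any boundaried graph $Z$ with equally many boundary vertices. The graph $P\oplus Z$ is obtained by identifying the two boundaries in order. *Replacing* $P$ by a piece $R$ turns $P\oplus Z$ into $R\oplus Z$. Equivalent pieces will always have boundaries of equal size.

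A *marking* of a boundaried graph is a subset of its vertices. Two marked boundaried graphs *match* if their boundaries have the same size and are marked in the same positions.

Fix a CMSO formula $\varphi$ with one free vertex-set variable. A marked context $(Z,W)$ *completes* a matching marked piece $(P,Y)$ if $P\oplus Z\models\varphi(Y\cup W)$. We say that $(P',Y')$ *dominates* $(P,Y)$ if they match and every marked context that completes $(P,Y)$ also completes $(P',Y')$. The classes of mutual domination are the *types*. For a sentence we use the same notions without markings.

**Proposition 6** (Courcelle [8]; see also [4]). *For every CMSO formula and every boundary size, there are finitely many types.*

Choose one distinguishing context for each pair of distinct matching types. This gives a finite set of *test contexts* that determines the type of any marked piece. Such finite sets, and tables of answers for graphs of bounded size, are built into our algorithms. This is the source of non-uniformity.

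### 2.4 Finite Integer Index

For an integer-valued graph parameter $f$, write $P\approx_f P'$ if $f(P\oplus Z)-f(P'\oplus Z)$ is the same for all contexts $Z$. The parameter has *finite integer index* if $\approx_f$ has finitely many classes for each boundary size. The next fact is known [1, 4], and we include the short proof.

**Lemma 7.** *The parameter $\mathbf{mod}_{\mathcal H}$ has finite integer index.*

*Proof.* Use the types of the formula "$Y$ is a modulator". Let $U$ be the interior of $P$, and let $\mu=\mathbf{mod}_{\mathcal H}(U)$. For a type $\tau$, let $e_P(\tau)$ be the least value of $|Y\cap U|-\mu$ over markings $Y$ of type $\tau$ with $U\setminus Y\in\mathcal H$. Put $e_P(\tau)=\infty$ if there is no such marking or the value exceeds $|\partial|$. There are finitely many possible functions $e_P$.

A minimum modulator of $P\oplus Z$ restricts to a modulator of $U$. It has at most $\mu+|\partial|$ vertices in $U$, since these could be exchanged for $\partial$ and a minimum modulator of $U$. Hence $\mathbf{mod}_{\mathcal H}(P\oplus Z)-\mu$ is the minimum of $e_P(\tau)+|W|$ over all $\tau$ and $W$ such that $(Z,W)$ completes $\tau$. So $e_P$ determines the class of $P$. ∎

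## 3 Structural Results

### 3.1 Giant Components in Unbreakable Graphs

The following is a variant of a lemma in [1].

**Lemma 8.** *Let $G$ be $(q,c)$-unbreakable with more than $3q+c$ vertices, and let $\operatorname{torso}(G,Y)$ have treewidth less than $c$. Then $G-Y$ has a component $C$ with $|N(C)|\le c$ and $|V(G)\setminus N[C]|\le q$.*

*Proof.* The neighborhood of each component of $G-Y$ is a clique of the torso, so it has size at most $c$. By unbreakability, it suffices to find a component with more than $q$ vertices. Suppose there is none.

Take a tree decomposition of the torso with bags of size at most $c$. For each component $C$ of $G-Y$, attach a new leaf with bag $N[C]$ to a node whose bag contains $N(C)$. This gives a tree decomposition of $G$.

Let $t$ be an original node, with bag $\beta$. Then $G-\beta$ has a component with more than $q$ vertices. Otherwise some union of its components has between $q+1$ and $2q$ vertices, and more than $q$ vertices remain, contradicting unbreakability.

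Let $t$ point to its neighbor in the direction of this large component. That neighbor is not a new leaf. So some edge of the original tree is chosen from both ends. Its separation has order at most $c$ and more than $q$ vertices strictly on each side, a contradiction. ∎

### 3.2 A Replacement Lemma in Linear Time

**Lemma 9.** *Let $c\ge1$, and let $\equiv$ be an equivalence relation with finitely many classes on the pieces with at most $2c$ boundary vertices. There are a constant $q$ and an algorithm that transforms any graph $G$ in steps $G=G_0,G_1,\dots,G_s$. Step $i$ replaces a piece $P_i$ by a piece $R_i\equiv P_i$, and the following hold.*

1. *Every $P_i$ is $(q,c)$-unbreakable.*
2. *The graph $G_s$ and every $R_i$ have at most $q$ vertices.*
3. *We have $s=O(n)$, and the pieces $P_i$ have $O(n)$ vertices and $O(n+m)$ edges in total.*

*The algorithm asks for the $\equiv$-class of each $P_i$, and otherwise takes time $O(n+m)$.*

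*Proof.* We first refine $\equiv$ by recording two more kinds of data about a piece $P$.

- We record whether $P$ is *full*, meaning that every component of its interior has neighborhood $\partial$.
- For all $A_0\cup B_0=\partial$, we record the least order of a separation $(A,B)$ of $P$ with $A\cap\partial=A_0$ and $B\cap\partial=B_0$, capped at $2c+1$.

The refinement has finitely many classes. The new data take linear time to compute, by graph search and a bounded number of flow augmentations. Fix one representative of each refined class, and let $\xi\ge1$ bound their numbers of vertices. We always replace a piece by its representative. Put
$$q=2c+1+(c+2^{2c+1})\xi .$$

By the second kind of data, every replacement has this property:

> $(*)$ For each separation of order at most $2c$ of the new graph, the old graph has a separation of no larger order that agrees with it outside the replaced interior.

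**The algorithm.** Apply Proposition 5 with $\kappa=2c+1$, and root the decomposition $(T,\beta)$. Contract each node whose bag is contained in its parent's bag. Then $T$ has at most $n+1$ nodes. Let $\sigma(t)$ be the intersection of $\beta(t)$ with the parent's bag, and let it be empty at the root. We have $|\sigma(t)|\le2c$ and $\sum_t|\beta(t)|=O(n)$.

Process $T$ from the leaves upwards, with the following invariant. After processing $t$, the vertices that occur only in bags of its subtree have been replaced by a set $U_t$ with $|U_t|\le\xi$ and $N(U_t)\subseteq\sigma(t)$. A node $t$ is processed in two stages.

In the first stage, take the components of the sets $U_{t'}$ over all children $t'$, and sort them by their neighborhoods. For each neighborhood $S$ that occurs, start with one of its components and add the others one at a time. After each addition, replace the accumulated piece, with boundary $S$, by its representative. These pieces are full and have at most $2\xi+2c\le q$ vertices, so they are unbreakable. In the end we have one *group* $W_S$ for each $S$. It has at most $\xi$ vertices, and each of its components has neighborhood exactly $S$.

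In the second stage, let $P_t$ be the piece with boundary $\sigma(t)$ whose interior consists of $\beta(t)\setminus\sigma(t)$ and the groups. Replace $P_t$ by its representative. This establishes the invariant, and at the root it gives item 2.

**Unbreakability of $P_t$.** No vertex of $\beta(t)$ has been in a replaced interior before the second stage at $t$. By $(*)$, the separation property of Proposition 5 therefore still holds for $\beta(t)$ in the current graph.

Let $(A,B)$ be a separation of $P_t$ of order at most $c$. Since $|\sigma(t)|\le2c$, we may assume that $A\setminus B$ contains at most $c$ vertices of $\sigma(t)$. Add to $B$ these vertices and all vertices outside $P_t$. This gives a separation of the current graph of order at most $2c$. Hence one of the original sides $A,B$, call it $D$, contains at most $2c+1$ vertices of $\beta(t)$.

At most $c$ groups meet $A\cap B$. Any other group $W_S$ that meets $D$ has a whole component in $D\setminus(A\cap B)$, and therefore $S\subseteq D\cap\beta(t)$. There are at most $2^{2c+1}$ such sets $S$. Thus $|D|\le q$, which proves item 1.

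**Running time.** There are at most $(\xi+1)|V(T)|$ replacements. Each creates $O(1)$ vertices and edges, and destroys all edges and interior vertices of the replaced piece. This proves item 3.

With doubly linked adjacency lists, a piece can be extracted and replaced in time linear in its size, by scanning only the lists of its interior vertices. The sorting at $t$ is a radix sort after numbering $\beta(t)$ consecutively. Its time is linear in $|\beta(t)|$ plus the number of children of $t$. The total is $O(n+m)$. ∎

If $P$ is $(q,c)$-unbreakable, then $P\oplus Z$ is $(q+|V(Z)|,c)$-unbreakable, because each separation of $P\oplus Z$ restricts to one of $P$. This yields a linear version of the theorem of [19].

**Theorem 10.** *For every CMSO sentence $\psi$ and every $c\ge1$, there is a $q$ such that deciding $\psi$ on all graphs has a linear reduction to deciding $\psi$ on $(q,c)$-unbreakable graphs.*

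*Proof.* Apply Lemma 9 to the types of $\psi$. Find the type of $P_i$ by querying $P_i\oplus Z$ for all test contexts $Z$. Finally, look up the answer for $G_s$. ∎

## 4 Equivalences Among Deletion, Decomposition and Elimination

Theorem 1 follows from two lemmas.

**Lemma 11.** *The problems $\mathbf{mod}/\mathbf{tw}$, $\mathbf{ed}/\mathbf{ed}$ and $\mathbf{tw}/\mathbf{tw}$ have linear reductions to $\mathbf{mod}/\mathbf{mod}$.*

**Lemma 12.** *The problem $\mathbf{mod}/\mathbf{mod}$ has linear reductions to $\mathbf{ed}/\mathbf{mod}$ and to $\mathbf{tw}/\mathbf{mod}$.*

*Proof of Theorem 1.* Since $\mathbf{tw}_{\mathcal H}\le\mathbf{ed}_{\mathcal H}\le\mathbf{mod}_{\mathcal H}$, the problem $\pi/\mathbf{mod}$ reduces trivially to $\pi/\mathbf{ed}$, and $\pi/\mathbf{ed}$ to $\pi/\mathbf{tw}$. With the two lemmas, each of the eight problems reduces to and from $\mathbf{mod}/\mathbf{mod}$.

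For the running times, let query $i$ have $n_i$ vertices and $m_i$ edges. Put $x_i=n_i/\sum_j n_j$ and $y_i=(n_i+m_i)/\sum_j(n_j+m_j)$. Since $a+b\ge1$, we have $\sum_i x_i^ay_i^b\le\sum_i\max(x_i,y_i)\le2$. So the queries take total time $O_k(n^a(n+m)^b+n+m)$. ∎

We prove Theorem 2 first, because its main lemma is used for Lemma 11.

### 4.1 Proof of Theorem 2

Fix a minor-closed class $\mathcal G$ of treewidth less than $c$. The *padded torso* of $Y\subseteq V(G)$ is obtained from $\operatorname{torso}(G,Y)$ as follows. For each component $C$ of $G-Y$, add $\mathbf{mod}_{\mathcal H}(C)$ new *padding vertices*, and make them a clique together with $N(C)$. We call $Y$ a *skeleton* if its padded torso is in $\mathcal G$. In that case each component satisfies $|N(C)|+\mathbf{mod}_{\mathcal H}(C)\le c$.

**Lemma 13.** *Every modulator with torso in $\mathcal G$ is a skeleton. Conversely, adding to a skeleton $Y$ any minimum modulator of each component of $G-Y$ gives a modulator with torso in $\mathcal G$. Being a skeleton is CMSO-definable.*

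*Proof.* A modulator receives no padding, which gives the first statement.

For the second, let $S_C$ be the modulator chosen in $C$. The set $Y\cup\bigcup_C S_C$ is a modulator by union-closure. Each edge of its torso lies in $G[Y]$ or has both ends in some $S_C\cup N(C)$. So this torso is a subgraph of the padded torso.

For the third, quantify a set $S$ disjoint from $Y$ such that $|S\cap C|=\mathbf{mod}_{\mathcal H}(C)\le c$ for every component $C$. This is expressible because $c$ is fixed. The padded torso is then a graph on $Y\cup S$ with definable adjacency. Membership in $\mathcal G$ amounts to excluding finitely many minors [23], which is expressible with vertex sets. ∎

In this subsection, types and domination refer to the formula "$Y$ is a skeleton".

**Lemma 14.** *Fix $q$. Given a $(q,c)$-unbreakable piece $P$ with $|\partial|\le2c$, one can compute in linear time a family $\mathcal Y(P)$ of $O(1)$ markings of size $O(1)$, together with their types, such that every marking of $P$ is dominated by a member of $\mathcal Y(P)$.*

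*The computation asks queries "is $\mathbf{mod}_{\mathcal H}\le j$?" with $j\le c$. They concern induced subgraphs of graphs $P\oplus Z$ for test contexts $Z$, and each vertex occurs in $O(1)$ queries.*

*Proof.* If $P$ has at most $3q+c$ vertices, take all markings and look up their types. Assume that $P$ is larger.

Call a marking *useful* if some marked context completes it. Any other marking $Y$ is dominated by $Y\cap\partial$. List the family $\mathcal B$ of all $(q,c)$-sets of $P$ that meet $\partial$ or are not in $\mathcal H$.

**A bounded set of candidates.** Suppose that $Y$ is useful. Then $\operatorname{torso}(P,Y)$ has treewidth less than $c$. By Lemma 8, $P-Y$ has a component $C$ such that $S=N_P(C)$ satisfies
$$|S|\le c\quad\text{and}\quad |V(P)\setminus(C\cup S)|\le q .$$
In a completion, $C\setminus\partial$ is an induced subgraph of one component outside the skeleton. So it has a modulator $M$ of size at most $c$. Every member of $\mathcal B$ meets $(V(P)\setminus C)\cup\partial\cup M$. It follows that $|\mathcal B|\le(q+4c)2^{q+c}$.

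If $\mathcal B$ exceeds this bound, no marking is useful, and we let $\mathcal Y(P)$ consist of all subsets of $\partial$. Otherwise we let $\mathcal Y(P)$ consist of all subsets of
$$\partial\cup\bigcup_{B\in\mathcal B}N_P[B].$$

**Domination.** Let $Y$ be useful, with $C$ and $S$ as above. Each component of $P-S$ other than $C$ is a $(q,c)$-set. Let $B$ be the union of those that belong to $\mathcal B$, and let $D$ be the union of the rest. Then $D\in\mathcal H$ and $D\cap\partial=\emptyset$. Put
$$S_1=N_P(B)\cup(S\cap\partial),\qquad S_2=S\setminus S_1,\qquad Y'=(Y\cap B)\cup S_1 .$$
Thus $Y'=Y\setminus(S_2\cup D)$. It belongs to $\mathcal Y(P)$ and agrees with $Y$ on $\partial$. We show that it dominates $Y$.

Let $(Z,W)$ complete $(P,Y)$, and work in $G=P\oplus Z$. Let $\widehat C$ be the component of $G-(Y\cup W)$ that contains $C$. Then $S\subseteq N(\widehat C)$.

The sets $D$ and $S_2$ avoid the boundary, so their neighbors in $G$ are their neighbors in $P$. Hence $N(D)\subseteq S$ and $N(S_2)\subseteq C\cup D\cup S_1$. In particular, $D$ is disjoint from $\widehat C$ and not adjacent to it. The set $E=\widehat C\cup S_2\cup D$ therefore satisfies
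$$N(E)\subseteq N(\widehat C)\setminus S_2\subseteq Y'\cup W,\qquad \mathbf{mod}_{\mathcal H}(E)\le\mathbf{mod}_{\mathcal H}(\widehat C)+|S_2| .$$

So $E$ is a union of components of $G-(Y'\cup W)$. Every other component is also a component of $G-(Y\cup W)$, and keeps its neighborhood and padding.

The components inside $E$ receive $\mathbf{mod}_{\mathcal H}(E)$ padding vertices in total. Map these injectively into the union of $S_2$ and the old padding vertices of $\widehat C$. Their images, together with $N(E)$, lie in the clique that $\widehat C$ contributes to the old padded torso. Hence the new padded torso is isomorphic to a subgraph of the old one, and $Y'\cup W$ is a skeleton.

**Computing the types.** For each $Y\in\mathcal Y(P)$ and each matching test context $(Z,W)$, compute the components of $(P\oplus Z)-(Y\cup W)$. Use the queries to find $\mathbf{mod}_{\mathcal H}$ of each component, up to $c$. If some component has more than $c$ neighbors or needs more than $c$ deletions, then $Y\cup W$ is not a skeleton. Otherwise the padded torso has linear size, and its membership in $\mathcal G$ can be tested in linear time [3, 8]. ∎

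Write $P\equiv_{\mathcal G}P'$ if every marking of either piece is dominated by a marking of the other. The class of $P$ is determined by the set of types that its markings dominate. So there are finitely many classes for each boundary size, and Lemma 14 computes the class of an unbreakable piece. Replacing a piece by an equivalent one preserves the existence of a skeleton.

*Proof of Theorem 2.* Run Lemma 9 with $\equiv_{\mathcal G}$, answering its questions by Lemma 14. Store each family $\mathcal Y(P_i)$ with its types. Look up whether $G_s$ has a skeleton. If it has none, then neither does $G$, and by Lemma 13 the required modulator does not exist.

Otherwise, take a skeleton of $G_s$ and undo the replacements in reverse order. Given a skeleton of $G_i$, its restriction to $R_i$ is dominated by a marking of $P_i$, and hence by a member of $\mathcal Y(P_i)$. Since $R_i$ has bounded size, we can find this member in constant time from the stored types. Substituting it gives a skeleton of $G_{i-1}$.

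We obtain a skeleton $Y$ of $G$. Call the subroutine once on each component of $G-Y$, and apply Lemma 13. ∎

### 4.2 Proof of Lemma 11

In all three problems the input satisfies $\mathbf{tw}_{\mathcal H}(G)\le k$. Put $c=k+1$ and $f=\mathbf{mod}_{\mathcal H}$. Let $\mathcal G$ range over the classes of graphs of treewidth at most $j$ and of treedepth at most $j$, for $0\le j\le k$. Run Lemma 9 with the common refinement of $\approx_f$ and all these relations $\equiv_{\mathcal G}$.

The $\equiv_{\mathcal G}$-classes of $P_i$ are given by Lemma 14. To find its $\approx_f$-class, fix one piece from each class, using Lemma 7. For any two of these pieces with equal boundary size, fix two contexts on which the differences of their $f$-values disagree. Include at least one context of each boundary size. Query $f(P_i\oplus Z)$ for these finitely many contexts $Z$. The answers determine the class of $P_i$, and also the constant
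$$\Delta_i=f(P_i\oplus Z)-f(R_i\oplus Z).$$

By Lemma 13, each replacement preserves $\min(\mathbf{tw}_{\mathcal H},k+1)$ and $\min(\mathbf{ed}_{\mathcal H},k+1)$. Moreover, $f(G)=f(G_s)+\sum_i\Delta_i$. So all three answers can be read from $G_s$. The queries have the required total size by Lemma 9.

It remains to check that every queried graph has a modulator of bounded size. The graph $G_{i-1}$ has a modulator $X$ whose torso has treewidth less than $c$. By Lemma 8, either $P_i$ has at most $3q+c$ vertices or $|X\cap V(P_i)|\le q+c$. Deleting $X\cap V(P_i)$ and all of $Z$ from $P_i\oplus Z$ leaves an induced subgraph of $G_{i-1}-X$. Hence
$$\mathbf{mod}_{\mathcal H}(P_i\oplus Z)\le3q+c+|V(Z)| .$$
The contexts come from a fixed finite set, and every queried graph is an induced subgraph of some $P_i\oplus Z$. ∎

### 4.3 Proof of Lemma 12

We may assume that $k\ge1$ and that $\mathcal H$ is not the class of all graphs. Run Lemma 9 with $c=k$ and the common refinement of the types of the sentences "$\mathbf{mod}_{\mathcal H}\le\ell$", for $0\le\ell\le k$. Every $G_i$ then has the same value of $\mathbf{mod}_{\mathcal H}$ as $G$, so the answer can be read from $G_s$.

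To find the types, we must decide whether $\mathbf{mod}_{\mathcal H}(F)\le\ell$ for graphs $F=P_i\oplus Z$, where $Z$ is a test context. These graphs are $(q',k)$-unbreakable for a constant $q'$, and they satisfy $\mathbf{mod}_{\mathcal H}(F)\le k+|V(Z)|$. We give a recursive procedure for $(q',\ell)$-unbreakable graphs $F$. It applies the first case that fits.

**Base Case 1: $\ell=0$.** We have $F\in\mathcal H$ exactly when $\mathbf{ed}_{\mathcal H}(F)=0$.

For the $\mathbf{tw}$ oracle, fix a vertex-minimal graph $O\notin\mathcal H$. It is connected by union-closure. Form $F^+$ by adding a vertex $u$ adjacent to all of $F$, and two copies of $O$, each with one vertex identified with $u$. Then $\mathbf{mod}_{\mathcal H}(F^+)\le\mathbf{mod}_{\mathcal H}(F)+1$.

If $F\in\mathcal H$, the modulator $\{u\}$ shows that $\mathbf{tw}_{\mathcal H}(F^+)=0$. Conversely, a modulator of $F^+$ with edgeless torso contains $u$, since otherwise the component of $u$ has a neighbor in each copy of $O$. It therefore avoids $F$, and $F\in\mathcal H$. So one query decides this case.

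**Base Case 2: $F$ has at most $3q'+\ell$ vertices.** Look up the answer.

**Branching Rule: some $(q',\ell)$-set $B$ is not in $\mathcal H$.** Every modulator meets $B$. Recurse on $(F-v,\ell-1)$ for each $v\in B$. The graph $F-v$ is $(q',\ell-1)$-unbreakable.

**Base Case 3: none of the above applies.** We claim that
$$\mathbf{mod}_{\mathcal H}(F)\le\ell\iff\mathbf{ed}_{\mathcal H}(F)\le\ell\iff\mathbf{tw}_{\mathcal H}(F)\le\ell-1 .$$
The forward implications hold for all graphs, as $\ell\ge1$. Suppose that the last condition holds. Lemma 8 gives a connected set $C\in\mathcal H$ with $|N(C)|\le\ell$ and $|V(F)\setminus N[C]|\le q'$. The other components of $F-N(C)$ are $(q',\ell)$-sets, so they are in $\mathcal H$. Thus $N(C)$ is a modulator, which proves the claim. One query to either oracle decides this case.

The recursion has $O_k(1)$ nodes. Each takes linear time and makes at most one query, on a graph with bounded $\mathbf{mod}_{\mathcal H}$. With Lemma 9, this is a linear reduction. ∎

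## 5 Cross Parameterizations

In Section 4.2, the only property of $f$ that we used was finite integer index. The same proof therefore gives a linear counterpart of the cross-parameterization theorem of [1]. No decomposition has to be supplied.

**Theorem 15.** *Let $\mathcal H$ be as in Theorem 1, and let $f$ have finite integer index and polynomially bounded values. Computing $f$ parameterized by $\mathbf{tw}_{\mathcal H}$ has a linear reduction to computing $f$ and $\mathbf{mod}_{\mathcal H}$ parameterized by $\mathbf{mod}_{\mathcal H}$.*

## 6 Necessity of the Hypotheses

We now prove Theorem 4. For item 1, the idea is that one deletion always repairs a constrained component, but an optimal decomposition has no room for this deletion. It must instead cut several long threads at positions that encode a clique.

### 6.1 The Class $\mathcal H_1$

A *cactus* is a connected graph in which no two cycles share an edge. Its *weight* $w$ is its number of cycles. Its *core* is obtained by repeatedly deleting vertices of degree at most one. A cycle is *long* if its length exceeds six.

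A *chain of length $x$* arises from a path with $x$ edges by replacing each edge by two parallel paths of length three. It consists of $x$ hexagons.

A *flower* consists of a 4-cycle, a long cycle of some length $N$, and any number of chains. These share exactly one vertex, the *hub*, which is an end of each chain. A flower also carries a binary word $\omega$ of length less than $N/2$, which is empty or begins and ends with $1$. For each $i$ with $\omega_i=1$, a hexagon is attached to the $i$-th vertex after the hub on the long cycle. The graph determines $\omega$.

Encode Clique instances $(I,k)$ with $V(I)=\{2,\dots,\nu+1\}$ by such words. A flower is *accepted* if $\omega$ is empty, or if $\omega$ encodes $(I,k)$ and the chain lengths that lie in $V(I)$ form a $k$-clique of $I$.

A connected triangle-free graph $D$ is *good* if one of the following holds.

- $D$ has no 4-cycle.
- $D$ is a cactus with exactly one 4-cycle, and for the length $N$ of each long cycle, either $w(D)<N$, or $w(D)=N$ and the core of $D$ is an accepted flower.

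Goodness can be tested in polynomial time. It passes to connected subgraphs, because a connected subgraph of a cactus has either smaller weight or the same core. Let $\mathcal H_1$ consist of the line graphs $L(R)$ of the graphs $R$ whose components are all good. This class is hereditary and union-closed.

**Lemma 16.** *Whether $\mathbf{mod}_{\mathcal H_1}(G)\le k$ can be decided in time $2^{O(k)}n^{O(1)}$.*

*Proof.* The line graphs of triangle-free graphs are exactly the graphs with no induced claw or diamond [12]. Branch on these two obstructions. Then $G=L(R)$ for a triangle-free graph $R$, which can be read off the maximal cliques of $G$ and is unique up to isolated vertices. We must delete edges of $R$ so that all components become good.

If two 4-cycles of $R$ share a vertex, branch on their at most eight edges. Now the 4-cycles are disjoint. Components can be handled separately, so let $R$ be connected with $h\ge1$ four-cycles. Deleting one edge from each is a solution of size $h$.

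Let $S$ be any solution. Choose $S_0\subseteq S$ with one edge from each 4-cycle that $S$ meets. Then $R'=R-S_0$ is connected and has $h'=h-|S_0|$ four-cycles. They lie in distinct components of $R-S$, so $|S\setminus S_0|\ge h'-1$. Hence $|S|\ge h-1$, and we may assume $h\le k+1$.

It remains to test whether $h-1$ deletions suffice. In such a solution, $h'\ge1$, the edges of $S\setminus S_0$ are bridges of $R'$, and each resulting component contains one 4-cycle. Guess $S_0$, in at most $5^h$ ways, and root $R'$ at a 4-cycle.

For a bridge $e$, let $V_e$ be the side of $R'-e$ away from the root. The *trace* of $e$ is the set of 4-cycles in $V_e$. The sets $V_e$ form a laminar family. So there are at most $2h$ nonempty traces, and the sets $V_e$ with the same nonempty trace are nested. The edges of $S\setminus S_0$ have distinct nonempty traces. Guess these traces, in at most $4^h$ ways.

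Process the guessed traces by increasing size. For each, choose the bridge $e$ of that trace with largest $V_e$ such that $V_e$, minus the sets $V_{e'}$ already chosen, is good. Reject the guess if there is no such bridge. Finally, test the root component.

Suppose that a solution with the guessed traces exists. By induction, each chosen set contains the corresponding set of that solution. Indeed, the solution's bridge is always eligible, because it leaves a connected subgraph of a good component. For the same reason the root component is good. So the procedure finds a solution. ∎

**Lemma 17.** *For $\mathcal H_1$, both $\mathbf{ed}/\mathbf{mod}$ and $\mathbf{tw}/\mathbf{mod}$ are W[1]-hard.*

*Proof.* Let $\omega$ encode a Clique instance $(I,k)$ with $\nu$ vertices. Put
$$r=k+1,\quad \lambda=r(\nu+2),\quad M=2r+1,\quad t=M+2r,\quad N=r\lambda+2|\omega|+t+2 .$$

Take two flowers whose long cycles have length $N$ and whose chains all have length one. The first has hub $a$, word $\omega$ and weight $N-\lambda$. The second has hub $b$, the empty word and weight $N-(r-1)\lambda$. Both hubs have degree greater than $t$. Join $a$ and $b$ by $r$ chains of length $\lambda+1$, called *threads*, and call the resulting graph $R$.

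In $L(R)$, the edges at $a$ and at $b$ form cliques $K_a$ and $K_b$. Add a set $Q_a$ of $M$ vertices adjacent to all of $K_a$, and likewise a set $Q_b$ for $K_b$. Attach $t+3$ leaves to each vertex of $Q_a\cup Q_b$. This is the graph $G$. Obtain $G'$ from $G$ by adding a matching of size $M-1$ between $Q_a$ and $Q_b$.

Both graphs have a modulator of size $2M+2$, consisting of $Q_a\cup Q_b$ and one edge of each 4-cycle of $R$. It suffices to prove that
$$I\text{ has a }k\text{-clique}\iff\mathbf{ed}_{\mathcal H_1}(G)\le t\iff\mathbf{tw}_{\mathcal H_1}(G')\le t-1 .$$

**From a clique to decompositions.** Let $x_1,\dots,x_k$ be a clique, and put $x_r=\lambda-\sum_{i\le k}x_i$. Then $x_r>\nu+1$. Cut thread $i$ by removing one edge from each side of its hexagon number $x_i+1$, counted from $a$. Let $S$ be the set of these $2r$ edges. Both components of $R-S$ have weight $N$ and an accepted core. So $S\cup Q_a\cup Q_b$ is a modulator.

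Its torso in $G$ is contained in the union of two cliques, on $S\cup Q_a$ and on $S\cup Q_b$. It has treedepth at most $t$.

In $G'$ the torso also has the matching edges. Start with the bag $S\cup Q_a$ and drop the unmatched vertex of $Q_a$. For each matching edge in turn, add its end in $Q_b$ and then drop its end in $Q_a$. Finally add the unmatched vertex of $Q_b$. This is a path decomposition with bags of size at most $t$.

**From a decomposition to a clique.** Let $X$ be a modulator witnessing either bound. Its torso has no $K_{t+1}$ minor. In particular, every component outside $X$ has at most $t$ neighbors.

A vertex of $Q_a\cup Q_b$ outside $X$ would have at least $t+1$ of its leaves in $X$, because graphs in $\mathcal H_1$ are claw-free. So $Q_a\cup Q_b\subseteq X$. Since $|K_a|>t$, some component $C_a$ outside $X$ meets $K_a$. It satisfies $K_a\subseteq N[C_a]$ and $Q_a\subseteq N(C_a)$. Define $C_b$ in the same way. These components differ, as $2M>t$.

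The two sides of the threads give $2r$ disjoint $K_a$–$K_b$ paths in $L(R)$, which we call *strands*. Each starts in $N[C_a]$ and ends outside $C_a$, so it meets $N(C_a)$. As $t=M+2r$, we get $N(C_a)=Q_a\cup S_a$, where $S_a$ consists of one vertex from each strand.

Consequently $C_a=L(D_a)$, where $D_a$ is the component of $a$ in $R-S_a$. It does not contain $b$. So the two edges of $S_a$ on thread $i$ lie in one hexagon, say number $x_i+1$. Define $S_b$, $D_b$ and $y_i$ similarly, still counting from $a$. Since $C_a$ avoids $S_b$, we have $x_i\le y_i$. We show that equality holds in both cases.

*Treedepth.* Take an elimination forest of the torso with at most $t$ vertices on each root-to-leaf path. Each of the $t$-cliques $N(C_a)$ and $N(C_b)$ fills such a path. The intersection of a strand with $X$ is connected in the torso, so one of its vertices is an ancestor of all the others. This vertex lies in both cliques. Hence $S_a=S_b$.

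*Treewidth.* Suppose that $x_i<y_i$. Split the two strands of thread $i$ at the vertex of $R$ where hexagon $x_i+1$ ends. The four resulting paths are pairwise adjacent in $L(R)$, and each meets $S_a\cup S_b$. The other $2r-2$ strands and the $M-1$ matching edges each meet both $N(C_a)$ and $N(C_b)$. Intersecting all these sets with $X$ gives
$$4+(2r-2)+(M-1)=t+1$$
disjoint, connected and pairwise adjacent sets in the torso. This is a $K_{t+1}$ minor, a contradiction.

Thus $x_i=y_i$ for all $i$, and so $w(D_a)+w(D_b)=2N$. Both graphs are good, so both have weight exactly $N$. The core of $D_a$ is then accepted, and $I$ has a $k$-clique. ∎

### 6.2 The Classes $\mathcal H_2$, $\mathcal H_3$ and $\mathcal H_4$

*Proof of Theorem 4.* Item 1 is given by Lemmas 16 and 17.

**Item 2.** Encode literals $\ell$ and three-literal clauses $C$ by distinct integers $\langle\ell\rangle,\langle C\rangle\ge5$. Choose the codes to be efficiently decodable and polynomially bounded in the variable indices. Call a graph *consistent* if the following hold.

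- It has girth at least five, and its components are cacti.
- There is no clause $C$ such that $\langle C\rangle$ and all $\langle\ell\rangle$ with $\ell\in C$ occur as cycle lengths.

A graph is in $\mathcal H_2$ if each component $D$ has girth at least five, or has a universal vertex $z$ with $D-z$ consistent. This class is hereditary, union-closed and recognizable in polynomial time.

For deletion, first branch on induced 4-cycles, which do not occur in $\mathcal H_2$. Then every triangle-free component is in $\mathcal H_2$. Consider a component $D$ with a triangle $T$. If $D-z$ is triangle-free for some $z\in T$, then $\mathbf{mod}_{\mathcal H_2}(D)\le1$, and a membership test gives its value.

Otherwise choose a witness for each $z\in T$. If $z$ is universal, take a triangle avoiding $z$. If not, take an induced path of length two starting at $z$. These witnesses and $T$ form a connected graph on at most twelve vertices. It is not in $\mathcal H_2$, since the required universal vertex would have to lie in $T$. Branch on its vertices. So deletion is FPT.

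Now take a 3-CNF formula with $\nu$ variables. For each variable $x$, take a 4-cycle and attach cycles of lengths $\langle x\rangle$ and $\langle\neg x\rangle$ at two opposite vertices. For each clause $C$, add a disjoint cycle of length $\langle C\rangle$. Finally add a universal vertex $z$. Deleting $z$ and then one vertex of each variable's 4-cycle shows that the elimination distance is at most two.

A modulator of size $\nu$ consists of exactly one vertex from each variable's 4-cycle. It destroys at most one literal cycle per variable. By consistency, it destroys the cycle of some literal in every clause. Setting these literals to true satisfies the formula. Conversely, given a satisfying assignment, delete the attachment vertices of the true literals. Hence $\mathbf{mod}_{\mathcal H_2}\le\nu$ exactly when the formula is satisfiable.

**Item 3.** Let $\mathcal H_3$ consist of the graphs that are planar or bipartite. Deletion is FPT by [13, 16]. Given a planar graph $F$, add a new common neighbor for the ends of each edge. Then add a disjoint $K_{s,s}$ with $s=|V(F)|+3$.

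Every component is in $\mathcal H_3$, so the elimination distance is zero. Making the graph planar costs more than $|V(F)|$ deletions. Making it bipartite costs exactly the vertex cover number of $F$, which is NP-hard to compute on planar graphs.

**Item 4.** Let $\mathcal H_4$ consist of the triangle-free graphs without isolated vertices. Deletion is FPT: branch on triangles, and then delete all isolated vertices.

Given $F\in\mathcal H_4$, add a universal vertex $z$ and attach $|V(F)|+1$ leaves to it. The set consisting of $z$ and the leaves witnesses elimination distance at most two. A modulator that contains $z$ contains all the leaves. One that avoids $z$ contains a vertex cover of $F$, and every vertex cover of $F$ is a modulator. So $\mathbf{mod}_{\mathcal H_4}$ equals the vertex cover number of $F$. This is NP-hard to compute on triangle-free graphs, since subdividing an edge twice increases it by exactly one. ∎

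## 7 Conclusion

For hereditary, union-closed and CMSO-definable classes, deleting, eliminating and decomposing have the same dependence on the input size. If any one of the three hypotheses is removed, even FPT-equivalence fails under standard complexity assumptions. Our results do not address the ninth problem, $\mathbf{ed}/\mathbf{tw}$, and we leave two further questions open.

- Can the reductions be made uniform while remaining linear?
- For $\mathbf{mod}/\mathbf{tw}$ we compute the optimum value. Can a minimum modulator also be constructed with linear overhead, using only an algorithm that finds small modulators?
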